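\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\val}{{\Downarrow}}
\newcommand{\step}{\xrightarrow{\ell}}

\title{Contextual Bisimilarity Is a Metric: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of Dal Lago and Murgia's theorem that the contextual
bisimilarity map is a metric. The original argument translates distances into
a family of parametrized bisimulations and back. We obtain the triangle
inequality from the definitions, by checking that one explicit map is a
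contextual bisimulation map. No auxiliary notion of bisimulation and no fixed
point property is needed. The proof also applies, up to mutual simulation, to
metric labelled transition systems which are not quantales.
\end{abstract}

\section{Introduction}

Bisimilarity tells whether two processes behave alike~\cite{Milner,Park}, and
behavioural metrics tell how far they are from doing so~\cite{DGJP}. A number,
however, does not record which environments are able to see the difference. The
\emph{contextual behavioural metrics} of Dal Lago and Murgia~\cite{DM} keep this
information by letting a distance be a state of a second transition system, a
\emph{metric labelled transition system} (MLTS). The main theorem
of~\cite{DM} says that the canonical distance of this kind, the contextual
bisimilarity map $\delta$, satisfies the axioms of a pseudometric.

The only earlier proof we know of is in the extended version of~\cite{DM}, and
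it has four stages. First, $\delta$ is shown to be a contextual bisimulation map.
Second, bisimulations parametrized by a state $s$ of the MLTS are introduced,
following Larsen~\cite{Larsen}, together with the largest one, $\sim_s$. Third,
$\delta(p,q)\le_\V s$ is proved equivalent to $p\sim_s q$. Finally, the triangle
inequality is derived by constructing a parametrized bisimulation.

But does one have to leave the world of maps in order to prove an inequality
between maps? In this paper we show that one does not. There are two
contributions:
\begin{itemize}
\item We prove the theorem without the first three stages, by running the
classical argument that bisimilarity is an equivalence on contextual
bisimulation maps themselves. The idea is explained in Section~\ref{sec:why}.
The proof, which relies on no result from the literature, is in
Section~\ref{sec:formal}.
\item We remove the standing hypothesis of~\cite{DM} that the MLTS is a quantale.
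Section~\ref{sec:hyp} shows that this hypothesis is a real restriction.
\end{itemize}

\section{Why One Map Suffices}\label{sec:why}

Bisimilarity is transitive because its composite with itself is a bisimulation.
For distances, composition means taking the cheapest intermediate
point~\cite{Lawvere}, so the map to look at is
\[
c(p,r)=\bigwedge_{q}\bigl(\delta(p,q)+\delta(q,r)\bigr).
\]
By definition, $\delta$ is the meet of all contextual bisimulation maps. If $c$
is one of them, then $\delta$ lies below $c$, and the triangle inequality
follows.

It may seem that nothing can be said about $c$ before $\delta$ has been
understood. In an MLTS, however, a meet moves as \emph{one} of its members does,
and a sum moves by moving \emph{both} summands. Since $c(p,r)$ is a meet of sums
of meets, each of its moves hands us a process $q$, two contextual bisimulation
maps $m$ and $n$, and a move of each of $m(p,q)$ and $n(q,r)$. These are exactly
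the data needed to pass a challenge from $p$ to $q$ and then on to $r$.

\section{Contextual Bisimilarity, Formally}\label{sec:formal}

We first recall the setting. All the definitions in this section are those
of~\cite{DM}.

\begin{definition}[Quantales and Metrics]
A \emph{quantale} $\Q$ is a complete lattice with a commutative monoid operation
$+$ whose unit is the least element $\bot$, and such that
$e+\bigwedge A=\bigwedge\{e+f\mid f\in A\}$ for all $e\in\Q$ and $A\subseteq\Q$.
In particular, $+$ is monotone. A \emph{(pseudo)metric} on a set $P$ is a map
$d:P\times P\to\Q$ such that, for all $p,q,r$,
\[
d(p,p)=\bot,\qquad d(p,q)=d(q,p),\qquad d(p,r)\le_\Q d(p,q)+d(q,r).
\]
\end{definition}

\begin{definition}[Process LTS]
A \emph{$\Q$-LTS} is a set $P$ of processes with a transition relation
${\to}\subseteq P\times\mathcal{L}\times P$, where $\mathcal{L}$ is a set of
labels, and a metric $D:P\times P\to\Q$.
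\end{definition}

\begin{definition}[Metric LTS]\label{def:mlts}
A \emph{$\Q$-MLTS} $\V$ is a set $S$ of states with a transition relation
${\to}\subseteq S\times\mathcal{L}\times S$, a value map $\val:S\to\Q$, states
$\bot,\top$, and operations $\bigwedge,\bigvee:2^S\to S$ and $+:S\times S\to S$.
For all $\ell\in\mathcal{L}$, $s,t\in S$ and $A\subseteq S$, values and
successors are required to be as follows:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|l}
\text{state}&\text{value}&\text{set of $\ell$-successors}\\\hline
\bot&\bot&\{\bot\}\\
\top&\top&\emptyset\\
\bigwedge A&\bigwedge_{a\in A}\val a&\{a'\mid a\step a'\text{ for some }a\in A\}\\
s+t&\val s+\val t&\{s'+t'\mid s\step s'\text{ and }t\step t'\}\\
\bigvee A&\bigvee_{a\in A}\val a&
\{\bigvee f(A)\mid f:A\to S,\ a\step f(a)\text{ for all }a\in A\}
\end{array}
\]
\end{definition}

The last row plays no part in the proof. From now on, fix a $\Q$-LTS and a
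$\Q$-MLTS with the same labels.

\begin{definition}[Simulation]
A relation $R\subseteq S\times S$ is a \emph{simulation} if, whenever
$s\mathrel{R}t$, we have $\val s\le_\Q\val t$ and every move $t\step t'$ is
answered by a move $s\step s'$ with $s'\mathrel{R}t'$. The union of all
simulations is a simulation, written $\le_\V$. We write $s\equiv t$ when
$s\le_\V t$ and $t\le_\V s$.
\end{definition}

\begin{definition}[Contextual Bisimilarity]
A \emph{contextual bisimulation map} is a map $m:P\times P\to S$ such that, for
all $p,q$:
\begin{itemize}
\item[(B1)] $D(p,q)\le_\Q\val m(p,q)$;
\item[(B2)] whenever $m(p,q)\step s$, every move $p\step p'$ is matched by some
$q\step q'$ with $m(p',q')\le_\V s$, and every move $q\step q'$ is matched by
some $p\step p'$ with $m(p',q')\le_\V s$.
\end{itemize}
Let $\B$ be the set of these maps. The \emph{contextual bisimilarity map} is
\[
\delta(p,q)=\bigwedge\{m(p,q)\mid m\in\B\}.
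\]
\end{definition}

We use four elementary facts about $\le_\V$. They are immediate when $\V$ is a
quantale ordered by $\le_\V$, as assumed in~\cite{DM}, so a reader interested
only in that case can go straight to the theorem.

\begin{lemma}\label{lem:order}
In every MLTS: (1) $\le_\V$ is a preorder; (2) $\bot\le_\V s$ for all $s$;
(3) $\bigwedge A\le_\V s$ for all $s\in A$; (4) if $s\le_\V u$ and $t\le_\V v$,
then $s+t\le_\V u+v$.
\end{lemma}
\begin{proof}
(1) The identity is a simulation, and so is the composite of two simulations.
For each other item we exhibit a simulation; its condition on values is the
corresponding fact in $\Q$.
(2) Take $\{\bot\}\times S$, and answer with $\bot\step\bot$.
(3) Take the identity together with the pair $(\bigwedge A,s)$, and answer
$s\step s'$ with $\bigwedge A\step s'$.
(4) Take all pairs $(s+t,u+v)$ with $s\le_\V u$ and $t\le_\V v$. An $\ell$-move
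of $u+v$ leads to some $u'+v'$ with $u\step u'$ and $v\step v'$. Choose
$s\step s'\le_\V u'$ and $t\step t'\le_\V v'$, and answer with $s+t\step s'+t'$.
\end{proof}

\begin{theorem}\label{thm:main}
For all processes $p,q,r$,
\[
\delta(p,p)\equiv\bot,\qquad
\delta(p,q)=\delta(q,p),\qquad
\delta(p,r)\le_\V\delta(p,q)+\delta(q,r).
\]
If $\V$ is a quantale, then $\delta$ is a metric.
\end{theorem}
\begin{proof}
\emph{Reflexivity.} The map which is $\bot$ on the diagonal and $\top$ elsewhere
is in $\B$. Indeed, $D(p,p)=\bot$, the state $\top$ has no moves, $\bot$ moves
only to $\bot$, and a process can copy its own moves. Hence
$\delta(p,p)\le_\V\bot$, and so $\delta(p,p)\equiv\bot$.

\emph{Symmetry.} Both $D$ and (B2) are symmetric, so if $m$ is in $\B$, then so
is $(p,q)\mapsto m(q,p)$. Hence $\delta(p,q)$ and $\delta(q,p)$ are meets of the
same set.

\emph{Triangle inequality.} Put
$c(p,r)=\bigwedge\{\delta(p,q)+\delta(q,r)\mid q\in P\}$. It is enough to show
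that $c\in\B$, for then
$\delta(p,r)\le_\V c(p,r)\le_\V\delta(p,q)+\delta(q,r)$.

For (B1), we have $D\le_\Q\bigwedge_{m\in\B}\val m=\val\delta$ pointwise, and
therefore
\[
D(p,r)\;\le_\Q\;\bigwedge_q\bigl(D(p,q)+D(q,r)\bigr)
\;\le_\Q\;\bigwedge_q\bigl(\val\delta(p,q)+\val\delta(q,r)\bigr)
\;=\;\val c(p,r).
\]

For (B2), let $c(p,r)\step s$. By the rules for the successors of meets and sums,
there are $q\in P$, $m,n\in\B$ and $a,b\in S$ with
\[
m(p,q)\step a,\qquad n(q,r)\step b,\qquad s=a+b.
\]
Given $p\step p'$, condition (B2) for $m$ provides $q\step q'$, and then (B2) for
$n$ provides $r\step r'$. Given $r\step r'$ instead, use first $n$ and then $m$
to get $q\step q'$ and $p\step p'$. In both cases $m(p',q')\le_\V a$ and
$n(q',r')\le_\V b$, so
\[
c(p',r')\;\le_\V\;\delta(p',q')+\delta(q',r')
\;\le_\V\;m(p',q')+n(q',r')\;\le_\V\;a+b=s.
\]
Thus $c\in\B$.

Finally, the inequalities $\delta(p,p)\le\bot$ and
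$\delta(p,r)\le c(p,r)\le\delta(p,q)+\delta(q,r)$ each compare the meet of a set
with a member of that set. If $\V$ is a quantale, they therefore hold in its
lattice order, and $\delta$ is a metric.
\end{proof}

\section{About the Quantale Hypothesis}\label{sec:hyp}

The last sentence of Theorem~\ref{thm:main} is the theorem of~\cite{DM}, whose
proof is now complete. This section explains why we also stated the result for
arbitrary MLTSs. When the quantale laws and the rules of
Definition~\ref{def:mlts} all hold as exact equalities, little of the transition
structure survives.

\begin{proposition}\label{prop:collapse}
If an MLTS is a quantale, then each of its transitions leads to $\bot$.
\end{proposition}
\begin{proof}
If $s\step s'$, then $\bigwedge S\step s'$. In a complete lattice
$\bigwedge S=\bot$, whose only successor is $\bot$.
\end{proof}

Without the hypothesis, richer behaviour is possible.

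\begin{example}
Let $S=\Q\times 2^{\Q}$, with $\val(v,X)=v$ and with transitions
$(v,X)\step(x,\{x\})$ for all $\ell$ and all $x\in X$. Put
$\bot=(\bot,\{\bot\})$, $\top=(\top,\emptyset)$, and
\begin{align*}
(v,X)+(w,Y)&=\bigl(v+w,\ \{x+y\mid x\in X,\ y\in Y\}\bigr),\\
\textstyle\bigwedge_i(v_i,X_i)&=\textstyle\bigl(\bigwedge_i v_i,\ \bigcup_i X_i\bigr),\\
\textstyle\bigvee_i(v_i,X_i)&=\textstyle\bigl(\bigvee_i v_i,\
\{\bigvee_i x_i\mid x_i\in X_i\text{ for all }i\}\bigr),
\end{align*}
where sets of states are indexed without repetitions. The map
$x\mapsto(x,\{x\})$ preserves sums and joins, which gives the last two rows of
Definition~\ref{def:mlts}; the other rows hold by construction. If $\Q$ has at
least two elements and $\mathcal{L}\ne\emptyset$, some transition does not lead
to $\bot$, so this MLTS is not a quantale.
\end{example}

For such systems, Dal Lago and Murgia suggest identifying mutually similar
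states. Theorem~\ref{thm:main} covers this reading too, since its proof does not
use Proposition~\ref{prop:collapse}. By Lemma~\ref{lem:order}, the order and the
sum descend to $S/{\equiv}$, and there the map $(p,q)\mapsto[\delta(p,q)]$
satisfies the three metric axioms exactly.

\section{Related Work \& Conclusion}

The closest work is~\cite{DM}, to which the definitions and the theorem are due.
Two of our steps also occur there. That a move of $\delta(p,q)$ is a move of some
$m(p,q)$ is observed in the proof that $\delta\in\B$, and a challenge is passed
through an intermediate process in the proof of the triangle inequality. What we
add is that these steps can be performed together on $c$, which makes the theory
between them unnecessary. On the way to the triangle inequality, the argument
of~\cite{DM} needs bisimulation conditions for four objects: the map $\delta$,
the family $\sim_s$, the map $(p,q)\mapsto\bigwedge\{s\mid p\sim_s q\}$, and a
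final family of relations. Ours needs them for $c$ alone.

The pattern of identity, converse and composite is the classical one for
bisimilarity~\cite{Milner,Park}, and reading the triangle inequality as
transitivity goes back to Lawvere~\cite{Lawvere}. Gavazzo~\cite{Gavazzo} and Wild
and Schr\"oder~\cite{WS} develop this pattern for distances induced by lax
extensions, with values in a quantale and in $[0,1]$, respectively. We claim no
novelty for it. To obtain the present theorem along their lines, one would have
to construct a lax extension from $\V$, verify its laws, and identify its
bisimulations with contextual bisimulation maps. The law for composition would
itself require the matching argument given above.

\paragraph*{Concluding Remarks.}
The metric axioms for $\delta$ follow from the way $\bot$, $\top$, meets and sums
move in an MLTS, together with their values. The proof uses neither joins in $\V$
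nor the associativity, commutativity or distributivity of its sum, and it does
not need to know that $\delta$ is itself a contextual bisimulation map.
Parametrized bisimulations remain a useful tool for the compositionality results
of~\cite{DM}, which we have not revisited.

\begin{thebibliography}{9}

\bibitem{DM}
U.~Dal Lago and M.~Murgia.
Contextual behavioural metrics.
In \emph{CONCUR 2023}, LIPIcs 279, pages 38:1--38:17, 2023.
Extended version: arXiv:2307.07400.

\bibitem{DGJP}
J.~Desharnais, V.~Gupta, R.~Jagadeesan, and P.~Panangaden.
Metrics for labeled Markov systems.
In \emph{CONCUR 1999}, LNCS 1664. Springer, 1999.

\bibitem{Gavazzo}
F.~Gavazzo.
Quantitative behavioural reasoning for higher-order effectful programs:
Applicative distances.
In \emph{LICS 2018}. Extended version: arXiv:1801.09072.

\bibitem{Larsen}
K.~G. Larsen.
A context dependent equivalence between processes.
\emph{Theoretical Computer Science}, 49, 1987.

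\bibitem{Lawvere}
F.~W. Lawvere.
Metric spaces, generalized logic, and closed categories.
\emph{Rendiconti del Seminario Matematico e Fisico di Milano}, 43:135--166, 1973.

\bibitem{Milner}
R.~Milner.
\emph{Communication and Concurrency}.
Prentice Hall, 1989.

\bibitem{Park}
D.~Park.
Concurrency and automata on infinite sequences.
In \emph{Theoretical Computer Science, 5th GI-Conference}, LNCS 104, pages
167--183. Springer, 1981.

\bibitem{WS}
P.~Wild and L.~Schr\"oder.
Characteristic logics for behavioural hemimetrics via fuzzy lax extensions.
\emph{Logical Methods in Computer Science}, 18(2), article 19, 2022.
arXiv:2007.01033.

\end{thebibliography}

\end{document}
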